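\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Generic Absence of Trapped Modes for Flat Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a planar waveguide with at least one obstacle, or a surface of positive genus with cylindrical ends, has no embedded eigenvalue for almost every Aharonov-Bohm flux. The geometry is fixed and arbitrary.
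\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

A \emph{trapped mode} of a waveguide is an $L^2$ eigenfunction whose eigenvalue lies in the essential spectrum. Evans-Levitin-Vassiliev \cite{ELV} proved that a Neumann strip carries one whenever it contains an obstacle symmetric about its centre line, see also Davies-Parnovski \cite{DP}. A manifold with cylindrical ends may carry infinitely many, see Christiansen-Zworski \cite{CZ} and Parnovski \cite{Pa}.

Trapped modes are expected to disappear once the symmetry is broken. When infinitely many parameters are available, the perturbation can be adapted to the mode, as Colin de Verdi\`ere \cite{CdV} did for surfaces with cusps. In a prescribed \emph{finite dimensional} family, perturbation theory asks for the nonvanishing of a Fermi golden rule coefficient, which involves the unknown mode. Such coefficients were computed by Aslanyan-Parnovski-Vassiliev \cite{APV} for a displaced obstacle and by Duclos-Exner-Meller \cite{DEM} for a weak magnetic field. Phillips-Sarnak \cite{PS} studied whether cusp forms survive twisting by a generic flat line bundle, and there the coefficient is a special value of an $L$-function.

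This paper answers the same question for waveguides and for surfaces with cylindrical ends, at all energies and without any nonvanishing hypothesis. We are not aware of an earlier result of this kind.

\subsection{Main results}

\subsubsection{Geometric and analytic setup}

Let $X$ be a connected surface of one of the following types.
\begin{itemize}
\item[(W)] A closed domain in $\R^2$ with smooth boundary, which is the union of a compact set and finitely many disjoint half-strips isometric to $[0,\infty)\times[0,\ell_j/2]$. We impose either the Neumann or the Dirichlet condition on the whole boundary.
\item[(S)] An oriented Riemannian surface without boundary, which is the union of a compact set and finitely many disjoint half-cylinders $[0,\infty)\times\R/\ell_j\Z$.
\end{itemize}
In both cases there is at least one end.

A \emph{flux} is a class $\theta\in H^1(X,\R)$ represented by a closed real $1$-form $A$ of bounded support. The fluxes form a vector space of dimension $b$, where $b$ is the number of obstacles in case (W) and twice the genus in case (S). The flat connection $d+iA$ has the Laplacian
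\begin{equation}
\Delta_\theta=(d+iA)^*(d+iA),
\end{equation}
which depends only on $\theta$ up to unitary equivalence.

The \emph{thresholds} are the numbers $(2\pi m/\ell_j)^2$ for integers $m\geqslant0$, with $m\geqslant1$ in the Dirichlet case. If $\lambda_*$ is the smallest one, the essential spectrum of $\Delta_\theta$ is $[\lambda_*,\infty)$. Put
\begin{equation}
\mathcal T(X)=\{\theta\mid \Delta_\theta\text{ has an eigenvalue in }[\lambda_*,\infty)\}.
\end{equation}

\subsubsection{Planar waveguides}

\begin{theo}\label{TW}
Let $X$ be of type \emph{(W)} with $b\geqslant1$ obstacles. Then $\mathcal T(X)\subset\R^b$ has Hausdorff dimension at most $b-1$. If $b=1$, it is countable.
\end{theo}

For example, a strip with one obstacle loses all its trapped modes, including those of \cite{ELV}, for all but countably many values of the flux through the obstacle.

\subsubsection{Surfaces with cylindrical ends}

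\begin{theo}\label{TS}
Let $X$ be of type \emph{(S)} with genus $g\geqslant1$. Then $\mathcal T(X)\subset\R^{2g}$ has Hausdorff dimension at most $2g-1$.
\end{theo}

In case (S) and in the Neumann case we have $\lambda_*=0$. So for almost every flux, $\Delta_\theta$ then has no eigenvalue at all.

\subsection{Main techniques}

We let the flux be complex, as Thomas \cite{Th} did with the quasimomentum. A mode that persisted would give a complex hypersurface of fluxes. Such a hypersurface must go to infinity, and we show that there is no room for it there. For periodic operators, the behaviour of spectral varieties at infinity was studied by Kn\"orrer-Trubowitz \cite{KT}, and their link with embedded eigenvalues by Kuchment-Vainberg \cite{KV}.

A large complex flux acts as an exponential weight with harmonic exponent. As in the work of Bukhgeim \cite{Bu} and Guillarmou-Tzou \cite{GT} on the Calder\'on problem, the saddle points of the exponent govern the limit. We find that the differential of a trapped solution splits in the limit into a holomorphic and an antiholomorphic form, which match at every saddle.

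Two further steps are needed. First, each end becomes an inverse square potential, which is not a small perturbation. A Liouville theorem shows that it contributes one more matching condition. Second, by following the zeros of the two forms, we show that the matching conditions can be met only in complex codimension two.

In case (W), the hypersurface might escape only in degenerate directions. We show that it is then algebraic and continues to energy zero, where the degenerate directions can be computed. The passage from an algebraic hypersurface to an initial form goes back to Bergman \cite{Be}.

\subsection{Organization of the paper}

The variety of complex fluxes carrying a trapped solution is defined in \S\,\ref{S2}. In \S\,\ref{S3}, we deduce Theorems \ref{TW} and \ref{TS} from two propositions on its behaviour at infinity. Their proofs occupy the remaining sections: \S\,\ref{S4} contains the Liouville theorem, \S\,\ref{S5} derives the limit problem, and \S\,\ref{S6} bounds the dimension of its solution set.

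\subsection{Notation}

The sign $\pm$ is $+$ for the Neumann and $-$ for the Dirichlet condition. Dimensions of analytic sets are complex, and $\dim_x$ is the dimension at $x$. Standard facts about analytic sets can be found in \cite{Ch}. Constants $C$ are independent of the index $n$ of a sequence.

\section{Complex Flat Line Bundles}\label{S2}

We pass to a closed Riemann surface in \S\,\ref{s21}, and define the trapped variety in \S\,\ref{s22}.

\subsection{The compact model}\label{s21}

On a half-cylinder with coordinates $(t,y)$, the function $w=e^{-2\pi(t+iy)/\ell_j}$ is a conformal coordinate. In case (S), adding the points $q_j=\{w=0\}$ gives a closed Riemann surface $\Sigma$ of genus $g$. We call the $q_j$ \emph{punctures}.

In case (W), we first take the conformal double of $X$. Its ends are half-cylinders of circumference $\ell_j$, and we add the punctures as before. Then $\Sigma$ has genus $b$ and carries an antiholomorphic involution $\sigma$. The fixed set of $\sigma$, which we call the \emph{boundary}, consists of $\pa X$ and the punctures.

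In a conformal coordinate $z$ the metric is $\rho|dz|^2$, with $\rho$ continuous away from the punctures. Near $q_j$ we have $\rho=(\ell_j/2\pi)^2|w|^{-2}$. Pointwise norms of forms are always taken in a fixed smooth metric on $\Sigma$.

Let $\A$ be the space of complex harmonic $1$-forms on $\Sigma$, required to be $\sigma$-invariant in case (W). Its real part $\A_\R$ is the space of fluxes. Let $\A_\Z$ be the lattice of forms with integral periods on $X$. Each $\eta\in\A_\R$ is the real part of a unique holomorphic form $\omega_\eta$. In case (W) we have $\sigma^*\omega_\eta=\overline{\omega_\eta}$.

\begin{defi}
A nonzero $\eta\in\A_\R$ is \emph{good} if the zeros of $\omega_\eta$ are simple and avoid the punctures, and in case (W) the whole boundary.
\end{defi}

The good forms are a nonempty open cone, stable under $\eta\mapsto-\eta$. Indeed, the canonical system has no base point, so by Bertini's theorem a generic $\omega_\eta$ has simple zeros away from the punctures. In case (W) we also need one form without boundary zeros. Take $*dH$, where $H$ is harmonic and equals $0$ on one boundary circle and $1$ on the others, and apply Hopf's lemma.

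\subsection{The trapped variety}\label{s22}

Fix a threshold $\tau>\lambda_*$ and put $\Lambda=\{\lambda\in\C\mid\Re\lambda<\tau\}$. Let $m_j\geqslant1$ be the least positive integer with $(2\pi m_j/\ell_j)^2\geqslant\tau$. In the Dirichlet case, $m_j\geqslant2$ for the widest end. For $|m|\geqslant m_j$ and $\lambda\in\Lambda$, set
\[
\mu_{j,m}=\big(m^2-\lambda(\ell_j/2\pi)^2\big)^{1/2},\qquad\Re\mu_{j,m}>0.
\]

\begin{defi}
A \emph{trapped solution} for $(a,\lambda)\in\A\times\Lambda$ is a nonzero continuous function $v$ on $\Sigma$ with the following properties. For every local primitive $\phi$ of $a$, the function $u=e^\phi v$ satisfies
\begin{equation}\label{eq}
4\pa_z\pa_{\bar z}u=-\lambda\rho u
\end{equation}
away from the punctures, and near $q_j$ it has the form
\begin{equation}\label{exp}
u=\sum_{|m|\geqslant m_j}u_m|w|^{\mu_{j,m}}e^{im\arg w}.
\end{equation}
In case (W) we also require $v\circ\sigma=\pm v$.
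\end{defi}

Let $Z\subset\A\times\Lambda$ be the set of pairs that have a trapped solution, and let $Z_\lambda\subset\A$ be its slices. By gauge transformation, $Z$ is invariant under translation by $2\pi i\A_\Z$.

Suppose that $\lambda\geqslant\lambda_*$ is an eigenvalue of $\Delta_\theta$ and that $\tau$ is the first threshold strictly above $\lambda$. Separation of variables on the ends, together with reflection in case (W), shows that
\begin{equation}\label{real}
(i\theta,\lambda)\in Z.
\end{equation}

\begin{lemma}
The set $Z$ is a closed analytic subset of $\A\times\Lambda$.
\end{lemma}

\begin{proof}
Subtracting an exact form that depends linearly on $a$, we may assume that $a$ vanishes on fixed round discs about the punctures. In case (W) this can be done $\sigma$-invariantly. Let $\Sigma_0$ be the complement of the discs. On $H^1(\Sigma_0)$, or on its even or odd part in case (W), consider the complex bilinear form
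\[
Q(v,v')=\int_{\Sigma_0}\Big(\big\langle(d+a)v,(d-a)v'\big\rangle-\lambda vv'\Big)+2\pi\sum_j\sum_{|m|\geqslant m_j}\mu_{j,m}v_{j,m}v'_{j,-m}.
\]
Here the integral uses the metric $\rho|dz|^2$, and the $v_{j,m}$ are the Fourier coefficients of $v$ on the $j$-th circle.

By G\aa rding's inequality, $v\mapsto Q(v,\cdot)$ is Fredholm. It stays Fredholm on the subspace where $v_{j,m}=0$ for $|m|<m_j$. Its kernel on this subspace consists of $0$ and the restrictions of trapped solutions. The family is holomorphic in $(a,\lambda)$, so the set where it is not injective is analytic.
\end{proof}

\section{Absence of Trapped Modes}\label{S3}

In \S\,\ref{s31}, we state what we need about $Z$ at infinity. We then prove Theorem \ref{TS} in \S\,\ref{s32} and Theorem \ref{TW} in \S\,\ref{s33}. In \S\,\ref{s34}, we comment on their scope.

\subsection{The trapped variety at infinity}\label{s31}

Both of the following results are proved in \S\,\ref{s63}.

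\begin{prop}\label{good}
There is no sequence $(a_n,\lambda_n)\in Z$ with all of the following properties:
\begin{itemize}
\item $\lambda_n$ converges to a real number less than $\tau$;
\item $|\Re a_n|\to\infty$, and $\Re a_n/|\Re a_n|$ converges to a good form;
\item $\dim_{a_n}Z_{\lambda_n}\geqslant b-1$ for all $n$.
\end{itemize}
\end{prop}

\begin{prop}\label{bad}
In case \emph{(W)}, let $b\geqslant2$, and let $\eta\in\A_\R$ be nonzero and not good. Consider the limits of convergent sequences $c_n\in\A$ with $n\eta+c_n\in Z_0$ for all large $n$. The set of these limits contains no complex affine hyperplane.
\end{prop}

We shall deduce from them the next statement.

\begin{theo}\label{dim}
If $b\geqslant1$, then $\dim_{(a,\lambda)}Z\leqslant b-1$ at every $(a,\lambda)\in Z$ with $\lambda$ real.
\end{theo}

Theorems \ref{TW} and \ref{TS} follow. Indeed, $i\A_\R\times\R$ is totally real, so its intersection with $Z$ is a real analytic set of real dimension at most $b-1$. By \eqref{real}, the set $\mathcal T(X)$ is covered by the projections of these sets, one for each of the countably many thresholds $\tau$.

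\subsection{Surfaces with cylindrical ends}\label{s32}

\begin{proof}[Proof of Theorem \ref{dim} in case \emph{(S)}]
Suppose that $\dim_{(a_0,\lambda)}Z\geqslant b$ with $\lambda$ real. Then $Z_\lambda$ has an irreducible component $Y\ni a_0$ of dimension at least $b-1$. Take $\omega=\omega_\eta$ with $\eta$ good. The intersection of $Y$ with the plane $a_0+\C\omega+\C\bar\omega$ contains a closed irreducible analytic set $Y'$ of positive dimension, which is necessarily noncompact.

We claim that $\Re a$ is unbounded on $Y'$. Let $a_k$ be the coordinates of $a$ in an orthonormal basis of $\A_\R$. The function $\exp(\sum a_k^2)$ has modulus $\exp(|\Re a|^2-|\Im a|^2)$. If $\Re a$ were bounded, this function would tend to $0$ at infinity on $Y'$, against the maximum principle.

Choose $a_n\in Y'$ with $|\Re a_n|\to\infty$. Every limit direction of $\Re a_n$ has the form $\Re(t\omega)$ with $t\in\C^*$, so it is good. This contradicts Proposition \ref{good}.
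\end{proof}

\subsection{Planar waveguides}\label{s33}

\begin{proof}[Proof of Theorem \ref{dim} in case \emph{(W)}]
By Proposition \ref{good}, $Z\neq\A\times\Lambda$. Let $Y$ be the union of the $b$-dimensional components of $Z$. Suppose that $Y$ has a point whose energy $\lambda_0$ is real.

\emph{Step 1: continuation to energy zero.}
Choose a basis of $\A_\Z$ whose last vector $\eta_0$ is good. Exponentiating the coordinates identifies $\A/2\pi i\A_\Z$ with $(\C^*)^b$, and we write its points as $\chi=(\chi',\chi_b)$. Let $J$ be the real interval between $0$ and $\lambda_0$. There are a connected complex neighbourhood $N$ of $J$ and a constant $C$ such that
\begin{equation}\label{proper}
\big|\log|\chi_b|\big|\leqslant C\Big(1+\sum_{k<b}\big|\log|\chi_k|\big|\Big)\quad\text{on }Y\cap\{\lambda\in N\}.
\end{equation}
Otherwise $Y$ would contain a sequence whose energies converge to a point of $J$ and whose real parts go to infinity in the direction $\eta_0$ or $-\eta_0$. The slices of $Y$ have dimension at least $b-1$ at every point, so Proposition \ref{good} excludes this.

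By \eqref{proper}, over $N$ the set $Y$ is a finite branched covering of the connected manifold $(\C^*)^{b-1}\times N$. It is therefore the zero set of a monic polynomial in $\chi_b$ of positive degree, with holomorphic coefficients and nonvanishing constant term. Again by \eqref{proper}, the coefficients have polynomial growth, so they are Laurent polynomials in $\chi'$. Setting $\lambda=0$, we obtain a Laurent polynomial $P(\chi)$, not a monomial, whose zero set lies in $Z_0$.

\emph{Step 2: one obstacle.}
If $b=1$, Step 1 gives a trapped solution with $\lambda=0$. With its punctures added, $X$ is conformally an annulus $(\R/L\Z)\times[0,\pi]$. On the covering strip, $u$ is harmonic, satisfies the boundary condition, and has $u(x+L,y)=\chi u(x,y)$ for a constant $\chi$.

Expanding in $y$, we find that $u$ is a multiple of $e^{kx}\cos ky$ in the Neumann case and of $e^{kx}\sin ky$ in the Dirichlet case, for a single $k\in\Z$. The first has no zero on the boundary, and the second has no critical point there. But \eqref{exp} gives $u(q_j)=0$, and in the Dirichlet case it gives $du(q_j)=0$ at the widest end. This is a contradiction.

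\emph{Step 3: several obstacles.}
Let $b\geqslant2$. Choose an edge of the Newton polytope of $P$, and a nonzero $\eta\in\A_\R$ whose maximum on the polytope is attained exactly on that edge. After division by constants, the functions $c\mapsto P(e^{n\eta+c})$ converge locally uniformly to the part of $P$ supported on the edge.

This limit is not identically zero, and it vanishes on an affine hyperplane. By Hurwitz's theorem, every point of the hyperplane is a limit of points $c_n$ with $P(e^{n\eta+c_n})=0$. This contradicts Proposition \ref{good} if $\eta$ is good, and Proposition \ref{bad} if it is not.
\end{proof}

\subsection{More related results}\label{s34}

For $b=1$, the set $\mathcal T(X)$ can be nonempty by \cite{ELV}. For $b=2$, consider a Neumann waveguide with a mirror symmetry about its axis that exchanges the two obstacles. Opposite fluxes preserve the symmetry. So an odd trapped mode below the first positive threshold persists along an arc of fluxes, and the bound $b-1$ is then attained.

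Hillairet-Judge \cite{HJ} studied generic absence of embedded eigenvalues in another finite dimensional family, the hyperbolic triangles with one cusp, by degenerating the geometry. Here the geometry stays fixed and the connection degenerates.

Our argument uses conformal invariance and says nothing in higher dimensions. We also do not treat fluxes through the cylindrical ends in case (S).

\section{A Liouville Theorem for the Ends}\label{S4}

This section treats the model problem that appears when a puncture is magnified. We recall a theorem on entire functions in \S\,\ref{s41} and apply it in \S\,\ref{s42}.

\subsection{Growth along a sequence}\label{s41}

We use the following special case of a theorem of V.~Bernstein, see \cite[Chapter VII]{Le}.

\begin{theo}\label{bern}
Let $F$ be an entire function of exponential type with at most polynomial growth on the imaginary axis. Let $x_m>0$ satisfy $\inf(x_{m+1}-x_m)>0$ and $x_m/m\to1$. Then
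\[
\limsup_{m\to\infty}\frac{\log|F(x_m)|}{x_m}=\limsup_{x\to+\infty}\frac{\log|F(x)|}{x}.
\]
\end{theo}

\subsection{The model problem}\label{s42}

\begin{prop}\label{liou}
Let $m_0\geqslant1$ be an integer, let $\nu<m_0^2$ be real, and put $\mu_m=\sqrt{m^2-\nu}$. Suppose that
\[
U(W)=\sum_{|m|\geqslant m_0}U_mr^{\mu_m}e^{imt},\qquad W=re^{it}\in\C^*,
\]
is smooth and satisfies $|U|\leqslant Ce^{\Re W}$. Then $U$ is odd in $t$. If moreover $m_0\geqslant2$, or if $e^{-\Re W}|\nabla U|\to0$ as $W\to\infty$, then $U=0$.
\end{prop}

\begin{proof}
The function $U$ solves $((r\pa_r)^2+\pa_t^2+\nu)U=0$. By interior estimates, its derivatives are $O(e^{\Re W})$ for $r\geqslant1$. Taking Fourier coefficients at $r=\mu_m$ and using $\mu_m=m+O(1/m)$, we get
\begin{equation}\label{coef}
|U_m|+|U_{-m}|\leqslant C(e/\mu_m)^{\mu_m}\leqslant Cm^C/m!\qquad(m\geqslant m_0).
\end{equation}

For $\Re z>0$ and $|t|<\pi/2$, the Mellin transform
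\[
M(z,t)=\int_0^\infty r^{z-1}U(-re^{it})\,dr
\]
solves $\pa_t^2M=-(z^2+\nu)M$. Hence
\begin{equation}\label{mel}
M(z,t)=M_0(z)\cos kt+M_1(z)\frac{\sin kt}{k},\qquad k^2=z^2+\nu.
\end{equation}
For $l=0,1$, the function $M_l$ is the Mellin transform of
\[
\sum_{m\geqslant m_0}U^l_mr^{\mu_m},\qquad U^l_m=(-1)^m(im)^l\big(U_m+(-1)^lU_{-m}\big).
\]
Splitting the integral at $r=R\geqslant1$ gives the meromorphic continuation
\begin{equation}\label{split}
M_l(z)=\sum_{m\geqslant m_0}\frac{U_m^lR^{z+\mu_m}}{z+\mu_m}+\int_R^\infty r^{z-1}O(re^{-r})\,dr.
\end{equation}
We cancel the poles with the entire function
\[
G(z)=\frac1{\Gamma(z+m_0)}\prod_{m\geqslant m_0}\frac{z+\mu_m}{z+m}.
\]
Since $\mu_m-m=O(1/m)$, the product is bounded at distance at least $1/4$ from the negative integers. The entire functions $F_l=M_lG$ have four properties.

\emph{They have exponential type.} Let $|z|=R$ be a large half-integer. Then \eqref{coef} and \eqref{split} give $|M_l(z)|\leqslant R^{\Re z}e^{CR}$. Stirling's formula gives $|G(z)|\leqslant R^{-\Re z}e^{CR}$.

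\emph{They grow polynomially on the line $z=1+iy$.} There $|M(z,t)|\leqslant C/\cos t$. Take the even and odd parts of \eqref{mel} at $t=\pi/2-1/|y|$. For large $|y|$ this gives $|M_l(z)|\leqslant C|y|^2e^{-\pi|y|/2}$, while $|G(z)|\leqslant Ce^{\pi|y|/2}$.

\emph{They grow polynomially along the sequence $-\mu_m$.} We have $F_l(-\mu_m)=U^l_mG'(-\mu_m)$. Cauchy's estimate on the circle $|z+m|=1/2$ gives $|G'(-\mu_m)|\leqslant Cm^Cm!$ for large $m$. Now use \eqref{coef}.

\emph{They satisfy $F_l(x)=O(x^{l-m_0})$ as $x\to+\infty$.} This holds because $M_l(x)=O(\Gamma(x+l))$. If $e^{-\Re W}|\nabla U|\to0$, then $M_1(x)=o(\Gamma(x+1))$, and so $F_1(x)\to0$.

By Theorem \ref{bern}, applied to $F_l(1-z)$, the function $F_l$ grows subexponentially on the negative axis. By the Phragm\'en-Lindel\"of principle in four quadrants, it has exponential type zero. Since it grows polynomially on a line, it is a polynomial.

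The last property now gives $F_0=0$, that is, $U_m+U_{-m}=0$ for all $m$. Under either extra hypothesis it also gives $F_1=0$, and then $U=0$.
\end{proof}

\section{Limits at Large Complex Flux}\label{S5}

In \S\,\ref{s51}, we remove the oscillation from the differential of a trapped solution. In \S\,\ref{s52}, we bound the solution by its differential. We pass to the limit along good directions in \S\,\ref{s53}, and along arbitrary directions at energy zero in \S\,\ref{s54}.

\subsection{Removing the oscillation}\label{s51}

Let $s_n\to+\infty$, let $\eta_n\to\eta\neq0$ and $\theta_n\to\theta$ in $\A_\R$, and let $\lambda_n\to\lambda$ with $\lambda<\tau$ real. Write $\omega_n=\omega_{\eta_n}$ and $\omega=\omega_\eta$. We consider two situations.
\begin{itemize}
\item[{[G]}] The form $\eta$ is good.
\item[{[Z]}] We are in case (W), and $\eta_n=\eta$ and $\lambda_n=0$ for all $n$.
\end{itemize}
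In both, each zero $p$ of $\omega$ is the limit of a zero $p_n$ of $\omega_n$ of the same order. For a puncture $p$ we put $p_n=p$.

Reduce $s_n\Im\omega_n$ modulo $2\pi H^1(\Sigma,\Z)$. This gives a bounded sequence of real harmonic forms $\vartheta_n$ and functions $e_n\colon\Sigma\to\mathbb S^1$ with
\[
e_n^{-1}de_n=i(s_n\Im\omega_n-\vartheta_n).
\]
In case (W) we reduce modulo the $\sigma$-anti-invariant part of the lattice. Then $e_n\cdot\sigma^*e_n$ is constant, and we normalize it to be $1$.

We pass to a subsequence along which $\vartheta_n\to\vartheta$, and $e_n(p_n)\to\kappa_p$ for every zero or puncture $p$. \emph{These limits are fixed before the following choices are made.}

Let $c_n\to c$ in $\A$ and put $a_n=s_n\eta_n+i\theta_n+c_n$. Suppose that $v_n$ is a trapped solution for $(a_n,\lambda_n)$. Define a $(1,0)$-form $\alpha_n$ and a $(0,1)$-form $\beta_n$ by
\[
(d+a_n)v_n=e_n\alpha_n+e_n^{-1}\beta_n.
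\]
They are continuous away from the punctures. They are not both zero, since $v_n$ vanishes at the punctures. In case (W), $\beta_n=\pm\sigma^*\alpha_n$.

In a coordinate disc centred at a point $x$, put $\zeta=\int_x\omega_n$ and $u_n=v_n\exp\int_xa_n$. Then
\begin{equation}\label{du}
du_n=e^{s_n\zeta}f_n\,dz+e^{s_n\bar\zeta}g_n\,d\bar z,
\end{equation}
where
\begin{equation}\label{fg}
\begin{split}
f_n\,dz&=e_n(x)\exp\Big(\int_x(c_n+i\theta_n-i\vartheta_n)\Big)\alpha_n,\\
g_n\,d\bar z&=e_n(x)^{-1}\exp\Big(\int_x(c_n+i\theta_n+i\vartheta_n)\Big)\beta_n.
\end{split}
\end{equation}
Equation \eqref{eq} gives
\begin{equation}\label{source}
|\pa_{\bar z}f_n|+|\pa_zg_n|\leqslant C\rho|v_n|.
\end{equation}
We will see that the right side disappears in the limit. The limit equations are
\begin{equation}\label{lim}
(d+c+i\theta-i\vartheta)\alpha=0,\qquad(d+c+i\theta+i\vartheta)\beta=0.
\end{equation}
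They say that $\alpha$ is a holomorphic form and $\beta$ an antiholomorphic form, each with values in a flat line bundle.

\subsection{Integration along descending paths}\label{s52}

In situation [G], fix $0<\mu<1$ such that $\Re\mu_{j,m}\geqslant2\mu$ for all $|m|\geqslant m_j$ and all large $n$. Define a weight by
\[
\Omega_n=\max\big(1,(s_n|w|)^{\mu-1}\big)
\]
near the punctures, and by $\Omega_n=1$ elsewhere. In situation [Z], $u_n$ is harmonic across the punctures, and we put $\Omega_n=1$. We normalize $v_n$ by
\begin{equation}\label{norm}
\sup_\Sigma\frac{|\alpha_n|+|\beta_n|}{\Omega_n}=1.
\end{equation}
This is possible because the supremum is finite by \eqref{exp}.

\begin{lemma}\label{desc}
We have $\sup|v_n|\to0$. In situation \emph{[G]}, on fixed discs about the punctures,
\begin{equation}\label{vq}
|v_n|\leqslant Cs_n^{-1}\min(1,s_n|w|)^\mu.
\end{equation}
\end{lemma}

\begin{proof}
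From any $x\in\Sigma$, follow a path $\gamma\colon[0,1]\to\Sigma$ with $\omega_n(\dot\gamma)=-1$. If it meets a zero, continue along any descending prong.

In the flat metric $|\omega_n|^2$, the path has unit speed and is straight. Near a zero of order $m$, $|\omega_n|$ is comparable to the flat distance to the zero raised to the power $m/(m+1)$. Hence, for some $\delta<1$ and a bounded number of times $t_k$,
\[
|\omega_n(\gamma(t))|^{-1}\leqslant C+C\sum_k|t-t_k|^{-\delta}.
\]
In particular $\gamma$ has bounded length in the smooth metric. Integrating $du_n$ along $\gamma$ gives
\[
|v_n(x)|\leqslant Ce^{-s_n}\sup|v_n|+C\int_0^1e^{-s_nt}\frac{\Omega_n}{|\omega_n|}(\gamma(t))\,dt.
\]
The set where $\Omega_n>1$ contributes $O(1/s_n)$ to the integral, and the rest contributes $O(s_n^{\delta-1})$. This proves the first claim.

In situation [G], a path that starts near a puncture stays away from the zeros for a definite time. The integral is then $O(1/s_n)$. For $|w|\leqslant1/s_n$, we instead integrate $du_n$ radially from the puncture, where $u_n=0$. This gives \eqref{vq}.
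\end{proof}

\subsection{Good directions}\label{s53}

At a simple zero $p$ of $\omega$, choose $z$ with $\omega=-d(z^2)$ and put $X_p=\pa/\pa\Re z$. At a puncture $p$, let $X_p$ be the real tangent vector with $\omega(X_p)=1$.

\begin{prop}\label{limG}
In situation \emph{[G]}, the equations \eqref{lim} have a smooth solution $(\alpha,\beta)\neq0$ on $\Sigma$ such that
\begin{equation}\label{match}
\kappa_p\alpha(X_p)+\kappa_p^{-1}\beta(X_p)=0
\end{equation}
at every zero of $\omega$ and at every puncture. In case \emph{(W)}, moreover, $\beta=\pm\sigma^*\alpha$, and $\alpha$ vanishes at the puncture of a widest end.
\end{prop}

\begin{proof}
We pass to subsequences freely.

\emph{Step 1: away from the punctures.}
By \eqref{source}, \eqref{norm} and Lemma \ref{desc}, the functions $f_n,g_n$ are locally bounded, and $\pa_{\bar z}f_n,\pa_zg_n\to0$ locally uniformly. So $(\alpha_n,\beta_n)$ converges locally uniformly to a solution $(\alpha,\beta)$ of \eqref{lim}. The limit is bounded, hence extends smoothly to $\Sigma$.

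\emph{Step 2: the zeros.}
Take convergent coordinates centred at $p_n$ with $\omega_n=-d(z^2)$. Integrate \eqref{du} over a fixed real segment $[-\delta,\delta]$. Since $v_n$ is bounded,
\[
\int_{-\delta}^\delta e^{-s_nt^2}(f_n+g_n)(t)\,dt=O(e^{-s_n\delta^2}).
\]
The functions $f_n,g_n$ converge uniformly, so $f_n(0)+g_n(0)\to0$. By \eqref{fg}, this is \eqref{match}.

\emph{Step 3: the punctures.}
Use the coordinate $w$ on a fixed small disc about $q=q_j$. Let $T_n$ be the Cauchy transform of $\pa_{\bar w}f_n$ over this disc. Put $r=s_n|w|$. By \eqref{source}, \eqref{vq} and scaling,
\begin{equation}\label{cauchy}
|T_n(w)|\leqslant C\int_\C\frac{\min(1,|W|)^\mu\,d^2W}{|W|^2\,|W-s_nw|}\leqslant
\begin{cases}Cr^{\mu-1},&r\leqslant2,\\ Cr^{-1}\log r,&r\geqslant2.\end{cases}
\end{equation}
The difference $h_n=f_n-T_n$ is holomorphic on the punctured disc and is $O(|w|^{\mu-1})$. So it extends across $0$, and the maximum principle bounds it uniformly in $n$. It converges locally uniformly to $h=\lim f_n$. In the same way, $g_n$ has an antiholomorphic part, which converges to some $\tilde h$.

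Let $\xi_n\to\xi\neq0$ be the values of $\omega_n/dw$ at $q$, and put
\[
U_n(W)=s_nu_n\big(W/(s_n\xi_n)\big).
\]
In this variable, $s_n\zeta\to W$ locally uniformly. By \eqref{vq} and interior estimates, $U_n$ converges smoothly on $\C^*$ to a function $U$. It satisfies the hypotheses of Proposition \ref{liou} with $m_0=m_j$ and $\nu=\lambda(\ell_j/2\pi)^2$. By \eqref{du} and \eqref{cauchy}, as $W\to\infty$,
\begin{equation}\label{infty}
\begin{split}
e^{-W}\pa_WU&\to h(0)/\xi=\kappa_q\alpha(X_q),\\
e^{-\overline W}\pa_{\overline W}U&\to\tilde h(0)/\bar\xi=\kappa_q^{-1}\beta(X_q).
\end{split}
\end{equation}

Proposition \ref{liou} shows that $U$ vanishes on the positive real axis. So $\pa_WU+\pa_{\overline W}U=0$ there, and \eqref{match} holds at $q$.

In the Neumann case, $\sigma$ fixes $X_q$, $\beta=\sigma^*\alpha$ and $\kappa_q^2=1$. Thus \eqref{match} gives $\alpha(q)=0$. In the Dirichlet case, $m_j\geqslant2$ at a widest end. There $U=0$, and again $\alpha(q)=0$.

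\emph{Step 4: the limit is not zero.}
Suppose that $\alpha=\beta=0$. Then the limits \eqref{infty} vanish, and Proposition \ref{liou} gives $U=0$ at every puncture. Fix a large $R$, and consider the ratio in \eqref{norm}.

Outside the discs $s_n|w|\leqslant R$, it is at most $o(1)+CR^{-1}\log R$, by Step 1 and \eqref{cauchy}. Inside them, the expansion \eqref{exp} gives, for any fixed $R'$,
\[
|\nabla U_n(W)|\leqslant C_{R'}|W|^{\mu-1}\sup_{|W'|=2R'}|U_n(W')|\qquad(|W|\leqslant R').
\]
The supremum tends to $0$, so the ratio tends to $0$ uniformly on these discs. This contradicts \eqref{norm}.
\end{proof}

\subsection{Arbitrary directions at energy zero}\label{s54}

\begin{prop}\label{limZ}
In situation \emph{[Z]}, let $k$ be the number of zeros of odd order of $\omega$ in the interior of $X$. There is a $\sigma$-invariant effective divisor $D_0$ of degree $b-1-k$, independent of $c$, with the following property.

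The equations \eqref{lim} have a solution with $\alpha\neq0$ and $\beta=\pm\sigma^*\alpha$, such that $\alpha$ vanishes on $D_0$ and, at each of the $k$ zeros $p$,
\begin{equation}\label{matchZ}
\kappa_p\,\pa_z^{j}(\alpha/dz)(p)+\kappa_p^{-1}\pa_{\bar z}^{j}(\beta/d\bar z)(p)=0,\qquad j=D_0(p).
\end{equation}
Here $z$ is a local coordinate that depends only on $\omega$.
\end{prop}

\begin{proof}
Now $f_n$ is holomorphic and $g_n$ is antiholomorphic. By \eqref{norm}, a subsequence of $(\alpha_n,\beta_n)$ converges smoothly on $\Sigma$ to a nonzero solution of \eqref{lim}.

At a zero $p$ of order $m$, choose $z$ with $\omega=-d(z^{m+1})$. Let $\sum f^{(j)}z^j$ and $\sum g^{(j)}\bar z^j$ be the limits of $f_n$ and $g_n$. For $\varepsilon^{m+1}=1$, integrate \eqref{du} along the ray of direction $\varepsilon$. This gives
\[
\int_0^\delta e^{-s_nt^{m+1}}\big(\varepsilon f_n+\bar\varepsilon g_n\big)(\varepsilon t)\,dt=-u_n(p)+O(e^{-s_n\delta^{m+1}}).
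\]
For $0\leqslant j\leqslant m-1$, multiply by $\varepsilon^{-j-1}$ and sum over $\varepsilon$. The term $u_n(p)$ drops out. With $x=(j+1)/(m+1)$, we obtain
\[
\Gamma(x)s_n^{-x}\big(f^{(j)}+o(1)\big)+\Gamma(1-x)s_n^{x-1}\big(g^{(m-1-j)}+o(1)\big)=0.
\]
If $x<1/2$, this forces $f^{(j)}=0$. So $\alpha$ vanishes at $p$ to order at least $\lfloor m/2\rfloor$. If $m$ is odd, the case $x=1/2$ gives
\begin{equation}\label{mid}
f^{(j)}+g^{(j)}=0,\qquad j=(m-1)/2.
\end{equation}
At interior points, this is \eqref{matchZ}.

Suppose that $p$ is on the boundary and $m$ is odd. Then $\sigma(z)=\epsilon\bar z$ with $\epsilon^{m+1}=1$. The symmetry of $u_n$ gives $g^{(j)}=\pm\epsilon^{j+1}f^{(j)}$ for the index $j$ in \eqref{mid}. On the boundary line $z=t\sqrt\epsilon$, the primitive of $\eta$ is $-\epsilon^{j+1}t^{m+1}$. So $\epsilon^{j+1}=1$ at its local maxima along the boundary, and $\epsilon^{j+1}=-1$ at its local minima.

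Therefore \eqref{mid} forces one more order of vanishing at the maxima in the Neumann case, and at the minima in the Dirichlet case. Maxima and minima alternate on each boundary circle. So this happens at exactly half of the boundary zeros of odd order.

Let $D_0$ record all the vanishing found. The boundary zeros contribute half of their total order to $\deg D_0$. An interior pair $p,\sigma p$ of order $m$ contributes $m$ to $\deg D_0+k$. Since $\omega$ has $2b-2$ zeros, $\deg D_0+k=b-1$.
\end{proof}

\section{Codimension of the Limit Problem}\label{S6}

In \S\,\ref{s61}, we bound the dimension of a family of points that satisfies abelian relations. In \S\,\ref{s62}, we apply this to the zeros of $\alpha$ and $\beta$. In \S\,\ref{s63}, we prove Propositions \ref{good} and \ref{bad}.

\subsection{Abelian relations}\label{s61}

\begin{lemma}\label{abel}
Let $\Sigma_1,\dots,\Sigma_r$ be closed Riemann surfaces. For each $i$, let $t\mapsto\varpi_{t,i}$ be an injective linear map from $\C^k$ to the meromorphic $1$-forms on $\Sigma_i$. Let $Y\subset\prod\Sigma_i$ be a connected complex submanifold that avoids the poles. If $\sum_i\varpi_{t,i}$ restricts to zero on $Y$ for every $t$, then
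\[
\dim Y\leqslant\max(r-k,\,k-1).
\]
\end{lemma}

\begin{proof}
If the covectors $\sum_i\varpi_{t,i}$ span a space of dimension $k$ at some point of $Y$, then $\dim Y\leqslant r-k$.

Otherwise, for each $(x_i)\in Y$ there is a $t\neq0$ with $\varpi_{t,i}(x_i)=0$ for all $i$. The pairs $([t],(x_i))$ with this property form an analytic set with finite fibres over $\mathbb P^{k-1}$. Its dimension is at most $k-1$, and its projection contains $Y$.
\end{proof}

\subsection{Moving zeros}\label{s62}

Impose on the solutions of \eqref{lim} finitely many linear conditions on jets, independent of $c$, such as \eqref{match} or \eqref{matchZ}. In case (W), take $\beta=\pm\sigma^*\alpha$. The solutions then form the kernel of a holomorphic Fredholm family on a Sobolev space. So the set $E$ of those $c\in\A$ that admit a nonzero solution is analytic.

Let $Y\subset E$ be a connected complex submanifold. After replacing $Y$ by a suitable open subset, we can choose a nonzero solution holomorphically in $c\in Y$. We can also assume that its zeros keep their multiplicities, and that each of finitely many marked points is a zero either always or never. The zeros of $\alpha$ then move holomorphically in $\Sigma$, and those of $\beta$ in the conjugate surface $\overline\Sigma$.

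By Abel's theorem, the divisor of $\alpha$ determines $c^{0,1}$ modulo a lattice, and the divisor of $\beta$ determines $c^{1,0}$ modulo a lattice. In case (W), $c^{0,1}$ already determines $c$. So when $\alpha$ and $\beta$ are both nonzero, we can shrink $Y$ further and regard it as a submanifold of the space of positions of the zeros.

Finally, $L=\log(|\alpha|/|\beta|)$ is then a single-valued function on $\Sigma$. It is harmonic except for logarithmic singularities, with charges $\operatorname{div}\alpha-\operatorname{div}\beta$. For charges $t_p\in\C$ with sum zero, placed away from these singularities, let $G_t$ be harmonic except for singularities $t_p\log|z-p|$. Green's formula gives
\begin{equation}\label{green}
\sum_pt_pL(p)=G_t(\operatorname{div}\alpha-\operatorname{div}\beta).
\end{equation}
The forms $\pa G_t$ on $\Sigma$ and $\db G_t$ on $\overline\Sigma$ are meromorphic, with residues $t_p/2$.

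\begin{lemma}\label{dimS}
In case \emph{(S)}, the set $E$ defined by \eqref{match} has dimension at most $2g-2$.
\end{lemma}

\begin{proof}
Mark the $2g-2$ zeros of $\omega$ and one puncture. By \eqref{match}, $|\alpha|=|\beta|$ at these $2g-1$ points. A nonzero solution of either equation in \eqref{lim} has exactly $2g-2$ zeros. So neither $\alpha$ nor $\beta$ is identically zero.

Let $k+1\geqslant1$ be the number of marked points where they do not vanish. Then $k\leqslant2g-2$, and each of $\alpha,\beta$ has at most $k$ unmarked zeros.

Place the charges $t_p$ on these $k+1$ points, where $L=0$. The admissible $t$ form a space of dimension $k$. Take the holomorphic differential of \eqref{green} along $Y$. This gives the hypothesis of Lemma \ref{abel} for the unmarked zeros, with $r\leqslant2k$ and with forms that are nonzero multiples of $\pa G_t$ and $\db G_t$. Hence $\dim Y\leqslant k$.
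\end{proof}

\begin{lemma}\label{dimW}
In case \emph{(W)}, let $E$ be defined by the vanishing of $\alpha$ on a $\sigma$-invariant divisor $D_0$ of degree $d_0$, together with conditions \eqref{matchZ} at $k$ interior points of $X$. Then every connected complex submanifold $Y\subset E$ satisfies
\begin{equation}\label{d1}
\dim Y\leqslant\max(2b-2-d_0-k,\ k-1).
\end{equation}
If $Y$ lies in an affine hyperplane of $\A$, then
\begin{equation}\label{d2}
\dim Y\leqslant\max(2b-3-d_0-k,\ k).
\end{equation}
\end{lemma}

\begin{proof}
Put $D=\operatorname{div}\alpha-D_0$, so that $\operatorname{div}\alpha-\operatorname{div}\beta=D-\sigma D$. By \eqref{matchZ}, for each of the $k$ points $p$, the divisor $D$ contains either both of $p,\sigma p$ or neither. In the second case, $L(p)=L(\sigma p)=0$.

Let $k'$ be the number of pairs of the second kind. Outside the $k$ pairs, $D$ has distinct points $x_1,\dots,x_r$ with multiplicities $n_i$, where
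\[
r\leqslant2b-2-d_0-2(k-k').
\]
Place opposite charges on the two points of each of the $k'$ pairs, and take $G_t$ odd under $\sigma$. Then \eqref{green} gives $G_t(D)=0$ on $Y$. So $\sum n_i\,x_i^*\pa G_t=0$ for all $t\in\C^{k'}$. Lemma \ref{abel} gives $\dim Y\leqslant\max(r-k',k'-1)$, which implies \eqref{d1}.

If $Y$ lies in a hyperplane, a nonzero linear functional of $c^{0,1}$ is constant on $Y$. By Abel's theorem, $\sum n_i\,x_i^*\varpi=0$ for some nonzero holomorphic form $\varpi$. This form is independent of the $\pa G_t$, since it has no residues. Lemma \ref{abel} with $k'+1$ forms gives \eqref{d2}.
\end{proof}

\subsection{Proof of the two propositions}\label{s63}

\begin{proof}[Proof of Proposition \ref{good}]
Suppose that such a sequence exists. After translating by $2\pi i\A_\Z$ and passing to a subsequence, we can write $a_n=s_n\eta_n+i\theta_n$ as in situation [G]. Let $E$ be the analytic set defined by the conclusion of Proposition \ref{limG}. It contains every limit point of a bounded sequence $c_n\in Z_{\lambda_n}-a_n$. In particular, $0\in E$.

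If $b=1$, then $\Sigma$ is a torus, and a nonzero $\alpha$ cannot vanish at a puncture. So $E$ is empty, a contradiction.

Let $b\geqslant2$. Then $\dim E\leqslant b-2$. In case (S) this is Lemma \ref{dimS}. In case (W) it follows from \eqref{d1}, with $D_0$ the puncture of a widest end and $k=b-1$. Hence there is a complex $2$-plane $\Pi\ni0$ in $\A$ such that $0$ is isolated in $\Pi\cap E$. Choose a small sphere $S\subset\Pi$ centred at $0$ and disjoint from $E$.

The analytic set $(Z_{\lambda_n}-a_n)\cap\Pi$ has positive dimension at $0$. Its connected component through $0$ is therefore unbounded, and meets $S$ at some point $c_n$. A limit point of $(c_n)$ lies in $S\cap E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad}]
We are in situation [Z] with $s_n=n$ and $\theta_n=0$. The subsequence in \S\,\ref{s51} does not depend on $c$. So all the limits in question lie in the single analytic set $E$ defined by Proposition \ref{limZ}, for which $d_0+k=b-1$.

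If $k=b-1$, all zeros of $\omega$ would be simple and off the boundary, and $\eta$ would be good. Hence $k\leqslant b-2$. By \eqref{d2}, any submanifold of $E$ that lies in an affine hyperplane has dimension at most $b-2$. In particular, $E$ contains no affine hyperplane.
\end{proof}

\end{document}
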